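\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Exact distances and the henselization]{Exact distances and a
characterization of the henselization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhlmann proved that the elements of $K^h\setminus K$, where $K^h$ is the
henselization of a valued field $K$, are weakly distinguished over $K$. We
compute their distance from $K$ in terms of their conjugates. More generally,
we give a determinantal formula for the distance of a vector from a
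finite-dimensional $K$-vector space, and we show that its range of validity
is precisely the absolute ramification field. For vector spaces, Kuhlmann's
theorem has a converse, which characterizes $K^h$. We also determine which
distances occur.
\end{abstract}
\maketitle

\section{Introduction}
A valued field $(K,v)$ of rank higher than 1 need not be dense in its
henselization $K^h$. Kuhlmann [Ku, Theorem~1.1] found what remains of
density: for each $a\in K^h\setminus K$, some coset $\alpha+\Delta$ of a
non-trivial convex subgroup is cofinal in $\{v(a-c)\mid c\in K\}$. We want to
identify this coset, to extend the result to simultaneous approximation by
linear combinations, and to decide whether it has a converse.

Fix an extension of $v$ to the algebraic closure $\tK$. It determines $K^h$
and the absolute ramification field $K^r\supseteq K^h$. Set $\Gamma=v\tK$. By
a {\bf cut} we mean a non-empty initial segment of $\Gamma$; cuts are ordered
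by inclusion. A non-empty set $S\subseteq\Gamma\cup\{\infty\}$ defines the
cut $S^+=\{\gamma\in\Gamma\mid\gamma\leq s\mbox{ for some }s\in S\}$. The
value of a vector is the least value of its coordinates. For $z\in\tK^m$ and
a $K$-subspace $V\subseteq\tK^m$, we set
\[
v(z-V)=\{v(z-y)\mid y\in V\},\qquad \dist(z,V)=v(z-V)^+ .
\]
We say that $z\notin V$ is {\bf weakly distinguished over $V$} if
$\dist(z,V)=(\alpha+\Delta)^+$ for some $\alpha\in\Gamma$ and some convex
subgroup $\Delta\neq\{0\}$ of $\Gamma$. The cut determines $\Delta$, which we
call the {\bf group of $z$ over $V$}. For $V=K$ this agrees with Kuhlmann's
notion, by [Ku, Lemma~3.2].

An {\bf embedding} of a field $L$ between $K$ and $\tK$ is always a
$K$-embedding $\sigma:L\to\tK$. We define
\[
\Delta_\sigma\>:=\>\mbox{the convex hull in $\Gamma$ of the group }
\{v\sigma x-vx\mid x\in L^\times\}.
\]
It corresponds to the finest common coarsening of $v$ and $v\circ\sigma$ on
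$L$.

\begin{theorem}\label{T1}
For every $z\in\tK$,
\[
\dist(z,K)\>=\>\min\Bigl\{\dist(z,K^h),\;
\min_\sigma\,\bigl(v(z-\sigma z)+\Delta_\sigma\bigr)^+\Bigr\},
\]
where $\sigma$ runs through the embeddings of $K(z)$. In particular, if
$a\in K^h\setminus K$, then
\[
\dist(a,K)\>=\>\min_{\sigma\neq\id}\,
\bigl(v(a-\sigma a)+\Delta_\sigma\bigr)^+ ,
\]
and all groups $\Delta_\sigma$ in this minimum are non-trivial.
\end{theorem}

Now take a finite separable extension $L|K$, a $K$-subspace $V\subseteq L^m$
with basis $a_1,\ldots,a_n$, and $z\in L^m\setminus V$. For each embedding
$\sigma$ of $L$, form the matrix with columns
$\sigma a_1,\ldots,\sigma a_n,\sigma z$, and stack these matrices on top of
each other. If row $j$ comes from $\sigma$, set $\Delta_j=\Delta_\sigma$. For
a set $J$ of $n+1$ rows, let $D_J$ be their determinant, and let $D_{J,j}$ be
its minor obtained by deleting row $j$ and the last column.

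\begin{theorem}\label{T2}
The formula
\begin{equation}\label{det}
\dist(z,V)\>=\>\min_{J:\,D_J\neq0}\;\;\max_{j\in J:\,D_{J,j}\neq0}\,
\bigl(vD_J-vD_{J,j}+\Delta_j\bigr)^+
\end{equation}
holds for all $m$, $V$ and $z$ if and only if $L\subseteq K^r$.
\end{theorem}

Thus (\ref{det}) always holds in $K^h$, and it holds in all of $\tK$ if the
residue characteristic is $0$. For arbitrary finite extensions,
Theorem~\ref{list} below reduces the distances from subspaces to those over
$K^h$. This leads to the following characterization. Among the coarsenings of
$v$ we count $v$ itself and the trivial valuation.

\begin{theorem}\label{T3}
A field $L$ between $K$ and $\tK$ is contained in $K^h$ if and only if it
satisfies the following two conditions:
\begin{enumerate}
\item[a)] for each finite-dimensional $K$-subspace $V\neq\{0\}$ of $L$, every
$z\in L\setminus V$ is weakly distinguished over $V$;
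\item[b)] for each coarsening $w$ of $v$, the residue field extension $Lw|Kw$
is separable.
\end{enumerate}
\end{theorem}

Condition b) is automatic if the residue characteristic is $0$, or if $K$ is
perfect of positive characteristic. Even in the latter case it is not enough
to require a) for $V=K$, see Example~\ref{ex1}. So the converse of Kuhlmann's
theorem fails in its original form.

Let $\cS(K)$ be the set of groups over $K$ of the elements of
$K^h\setminus K$. Multiplying by elements of $K^\times$, we see that their
distances from $K$ are exactly the cuts $(\alpha+\Delta)^+$ with
$\alpha\in vK$ and $\Delta\in\cS(K)$. We write $v_\Delta$ for the coarsening
of $v$ with values in $\Gamma/\Delta$.

\begin{theorem}\label{T4}
1) A non-trivial convex subgroup $\Delta$ lies in $\cS(K)$ if and only if
$Kv_\Delta$ is not separable-algebraically closed in its completion with
respect to the valuation induced by $v$.

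2) For every valued field $K_0$ and every set $S$ of non-trivial convex
subgroups of $v\tK_0$, there is a valued field extension $K|K_0$ with
$vK=vK_0$ and $\cS(K)=S$.
\end{theorem}

Finally, we sharpen [Ku, Theorem~1.2], which asserts that
$[K(z):K]>[K^h(z):K^h]$ in the following situation.

\begin{theorem}\label{T5}
Take $a\in K^h\setminus K$, and let $d$ be the least degree over $K$ of an
element of $B=\{z\in\tK\mid v(z-a)>v(a-K)\}$. Then $d\geq2$, and
\[
[K(z):K]\>\geq\>d\cdot[K^h(z):K^h]\qquad\mbox{for all }z\in B,
\]
with equality for some $z\in B$.
\end{theorem}

A constructive proof of [Ku, Theorem~1.1] was given by de Felipe and Teissier
[dF--T]. Blaszczok and Kuhlmann [B--K] proved $\dist(z,K)=\dist(z,K^h)$ when
$v$ extends uniquely to $K(z)$ and $v(z-K)$ has no maximum. For henselian
$K$, where all $\Delta_\sigma$ are trivial, the connection between tameness
and approximation up to $\min_\sigma v(z-\sigma z)$ is due to Khanduja [Kh].
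Our trace argument extends that of [Ku, Lemma~4.1], which treats independent
valuations and goes back to Zariski and Samuel. Other borrowed ideas are
credited where they are used.

\section{Some preliminaries}
For general valuation and ramification theory, see [End] and [Eng--P]. The
valuation ring of $v$ on a field $F$ is denoted by $\cO_F$. The group
$\Aut(\tK|K^h)$ consists of all $\rho\in\Aut(\tK|K)$ with $v\circ\rho=v$. For
each coarsening $w$ of $v$, the field $K^h$ lies in the absolute inertia
field of $(K,w)$ by [Ku, Lemma~2.1], so
\begin{equation}\label{sep}
K^hw|Kw\mbox{ is separable.}
\end{equation}

\begin{lemma}\label{ext}
Every embedding $\sigma$ of $L$ extends to some
$\tilde\sigma\in\Aut(\tK|K)$ with $\Delta_{\tilde\sigma}=\Delta_\sigma$. If
$L\subseteq K^h$ and $\sigma\neq\id$, then $\Delta_\sigma\neq\{0\}$.
\end{lemma}
\begin{proof}
Set $w=v_{\Delta_\sigma}$ and take any extension $\sigma_1\in\Aut(\tK|K)$ of
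$\sigma$. Since $w\circ\sigma_1$ and $w$ agree on $L$, there is
$\rho\in\Aut(\tK|L)$ such that $w\circ\sigma_1\rho$ and $w$ are equivalent.
They agree on $K$ and $w\tK/wK$ is a torsion group, so they are equal. Take
$\tilde\sigma=\sigma_1\rho$. If $\Delta_\sigma=\{0\}$, then $\tilde\sigma$
preserves $v$ and hence is the identity on $K^h$.
\end{proof}

The next lemma is in the spirit of Ribenboim's approximation theorem for
dependent valuations [R]. For its last assertion, see also [Ku--N].

\begin{lemma}\label{unit}
Take a finite subextension $F|K$ of $K^h|K$, and for each embedding
$\sigma\neq\id$ of $F$ an element $\delta_\sigma\geq0$ of $\Delta_\sigma$.
Then there is $b\in F$ such that
\[
\Tr_{F|K}b=1,\qquad vb=0,\qquad
v\sigma b>\delta_\sigma\mbox{ for all }\sigma\neq\id .
\]
Moreover, $F=K(b)$, and the minimal polynomial $f$ of $b$ over $K$ satisfies
$f\in\cO_K[X]$ and $vf'(b)=0$.
\end{lemma}
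\begin{proof}
Fix $\sigma\neq\id$. As $\Delta_\sigma\neq\{0\}$, there is $y\in F^\times$
with $v\sigma y-vy>\delta_\sigma$. Passing to a power of $y$ and dividing by
an element of $K$, we obtain $vy=0$ and $v\sigma y>\delta_\sigma$. Choose a
monic non-constant $g_0\in\cO_K[X]$ whose reduction vanishes at the residue
of $\tau y$ for each embedding $\tau$ with $v\tau y\geq0$. Set
$x_\sigma=y/(1+g_0(y))$. Then
\[
v\tau x_\sigma=
\begin{cases}
v\tau y&\mbox{if }v\tau y\geq0,\\
(1-\deg g_0)\,v\tau y&\mbox{if }v\tau y<0.
\end{cases}
\]
Hence $vx_\sigma=0$, $v\sigma x_\sigma>\delta_\sigma$, and
$v\tau x_\sigma\geq0$ for all $\tau$.

The product $x$ of all $x_\sigma$ satisfies $vx=0$ and
$v\sigma x>\delta_\sigma$ for all $\sigma\neq\id$. So its trace has value
$0$, and we take $b=x/\Tr_{F|K}x$. The last assertion holds because all
conjugates of $b$ have non-negative value and $v(b-\sigma b)=0$ for
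$\sigma\neq\id$.
\end{proof}

The following is a variant of [Ku, Lemmas~3.3 and~5.2].

\begin{lemma}\label{res}
Take a convex subgroup $\Delta\neq\{0\}$ and set $w=v_\Delta$. Let $C$ be the
closure of $Kw$ in $\tK w$ with respect to the valuation induced by $v$.

1) An element $z\in\tK$ is weakly distinguished over $K$ with group $\Delta$
if and only if there are $b\in K^\times$ and $c\in K$ such that $y=(z-c)/b$
satisfies $wy=0$ and $yw\in C\setminus Kw$. In this case,
$\dist(y,K)=\Delta^+$.

2) If $\zeta\in C\setminus Kw$ is separable of degree $d$ over $Kw$, then
there is $a\in K^h$ of degree $d$ over $K$ such that $aw=\zeta$ and all
elements of $K(a)\setminus K$ have group $\Delta$ over $K$.
\end{lemma}
\begin{proof}
1) Let $wy=0$. Then $yw\notin Kw$ says that no element of $v(y-K)$ exceeds
all of $\Delta$, and $yw\in C$ says that each element of $\Delta$ is exceeded
by one of $v(y-K)$. Together they say that $y\notin K$ and
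$\dist(y,K)=\Delta^+$. Since $\dist(z,K)=vb+\dist(y,K)$, the condition is
sufficient. Conversely, if $z\notin K$ and $\dist(z,K)=(\alpha+\Delta)^+$,
choose $c,c'\in K$ with $\alpha\leq v(z-c)<v(z-c')$ and take $b=c'-c$.

2) Lift the minimal polynomial of $\zeta$ to a monic $f\in K[X]$ of degree
$d$. The roots of $f$ are simple and have distinct $w$-residues. Let $a$ be
the one with $aw=\zeta$; it has degree $d$. For $\rho\in\Aut(\tK|K^h)$ we
have $v(a-\rho a)\geq v(a-c)$ for all $c\in K$. Hence $w(a-\rho a)>0$ and
$\rho a=a$. This shows that $a\in K^h$. Each element of $K(a)\setminus K$ has
the form $c+bg(a)$ with $c\in K$, $b\in K^\times$, where $g\in K[X]$ has
degree less than $d$, $w$-integral coefficients and non-constant reduction.
Then $g(a)w\in C\setminus Kw$, and 1) applies.
\end{proof}

\section{Descent from the henselization}
Take a field $F$ between $K$ and $\tK$ and an $F$-vector space $E$. By a
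{\bf norm} on $E$ we mean a map $u$ from $E$ to the set of cuts such that
\[
u(0)=\Gamma,\qquad u(cx)=vc+u(x),\qquad u(x+y)\geq\min\{u(x),u(y)\}
\]
for $x,y\in E$ and $c\in F^\times$. As usual, the inequality is an equality
if $u(x)\neq u(y)$. For a subspace $W$, the rule
$\dist_u(x,W)=\bigcup_{y\in W}u(x-y)$ defines a norm on $E/W$.

Let $L|K$ be any finite extension. For an embedding $\sigma$ of $L$ and
$y\in L^m\otimes_K\tK$, let $y_\sigma\in\tK^m$ be the image of $y$ under
$h\otimes t\mapsto t\,\sigma h$. We will work with the norm
\begin{equation}\label{u}
u(y)\>=\>\min_\sigma\,(vy_\sigma+\Delta_\sigma)^+ .
\end{equation}
Since $v\sigma h\in vh+\Delta_\sigma$ and $\Delta_{\id}=\{0\}$, we have
$u(h\otimes1)=\{vh\}^+$. Hence for $z\in L^m$ and every $K$-subspace
$V\subseteq L^m$,
\begin{equation}\label{chain}
\dist(z,V)\>\leq\>\dist_u(z\otimes1,V\otimes K^h)
\>\leq\>\dist_u(z\otimes1,V\otimes\tK).
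\end{equation}

\begin{lemma}\label{desc}
The first inequality in (\ref{chain}) is always an equality.
\end{lemma}
\begin{proof}
Take a basis $a_1,\ldots,a_n$ of $V$, elements $x_1,\ldots,x_n\in K^h$, and
$\gamma\in u(y)$, where $y=z\otimes1-\sum a_i\otimes x_i$. Set
$F=K(x_1,\ldots,x_n)$. Given an embedding $\tau$ of $F$, extend it to
$\tilde\tau$ as in Lemma~\ref{ext}, and let $\sigma$ be the restriction of
$\tilde\tau^{-1}$ to $L$. Then $\Delta_\sigma\subseteq\Delta_\tau$, and
\[
r_\tau\>:=\>z-\sum_i\tau(x_i)\,a_i\>=\>\tilde\tau(y_\sigma).
\]
Therefore
$\gamma\in(vy_\sigma+\Delta_\sigma)^+\subseteq(vr_\tau+\Delta_\tau)^+$. So
$vr_\tau+\delta_\tau\geq\gamma$ for some $\delta_\tau\geq0$ in $\Delta_\tau$;
note that $\delta_{\id}=0$. Choose $b$ for these $\delta_\tau$ according to
Lemma~\ref{unit}. Since $\sum_\tau\tau b=1$,
\[
z-\sum_i\Tr_{F|K}(bx_i)\,a_i\>=\>\sum_\tau\tau(b)\,r_\tau .
\]
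All summands on the right have value at least $\gamma$. Hence
$\gamma\in\dist(z,V)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T1}}:
Apply Lemma~\ref{desc} with $L=K(z)$ and $V=K$. It shows that
$\gamma\in\dist(z,K)$ if and only if there is $x\in K^h$ such that
$\gamma\in(v(\sigma z-x)+\Delta_\sigma)^+$ for all $\sigma$. For $\sigma=\id$
this condition reads $v(z-x)\geq\gamma$. Once it holds, the condition for
$\sigma$ is equivalent to $\gamma\in(v(\sigma z-z)+\Delta_\sigma)^+$, which
does not involve $x$. This proves the first formula. The rest follows from
$\dist(a,K^h)=\Gamma$ and Lemma~\ref{ext}. \qed

\section{Distances in the ramification field}
In this section $L|K$ is finite and separable, so that
$y\mapsto(y_\sigma)_\sigma$ identifies $L^m\otimes\tK$ with
$\prod_\sigma\tK^m$. We use Helly's theorem for valued fields, due to
Chernikov and Mennen [Ch--M]: finitely many translates of
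$\cO_{\tK}$-submodules of $\tK^r$ have a common point if any $r+1$ or fewer
of them do.

\begin{lemma}\label{helly}
The right hand side of (\ref{det}) equals $\dist_u(z\otimes1,V\otimes\tK)$.
\end{lemma}
\begin{proof}
The columns of the stacked matrix are the images of
$a_1\otimes1,\ldots,a_n\otimes1,z\otimes1$, so they are linearly independent.
Write its $j$-th row as $(\ell_j,z_j)$ and view $\ell_j$ as a linear form on
$\tK^n$. Fix $\gamma\in\Gamma$ and consider the $\cO_{\tK}$-modules
$I_j=\{t\in\tK\mid\gamma\in(vt+\Delta_j)^+\}$. Then
$\gamma\in\dist_u(z\otimes1,V\otimes\tK)$ if and only if the system of
conditions
\[
z_j-\ell_j(x)\in I_j
\]
has a solution $x\in\tK^n$.

Suppose that it has none. Take a minimal unsolvable subsystem, and let $r$ be
the rank of its linear forms. Helly's theorem, applied modulo their common
kernel, shows that it has at most $r+1$ rows. Adding $n-r$ suitable rows, we
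obtain an unsolvable subsystem with forms of rank $n$. It has exactly $n+1$
rows, because $n$ conditions with independent forms are solvable.

So it suffices to test the sets $J$ of $n+1$ rows whose forms have rank $n$;
these include all $J$ with $D_J\neq0$. For such $J$, the image of
$x\mapsto(\ell_j(x))_{j\in J}$ is the hyperplane $\sum_j\pm D_{J,j}X_j=0$,
and $\sum_j\pm D_{J,j}z_j=D_J$. Thus $J$ is solvable if and only if
$D_J\in\sum_jD_{J,j}I_j$. The submodules of $\tK$ form a chain. Hence this
means that $D_J=0$, or that $D_J/D_{J,j}\in I_j$ for some $j$ with
$D_{J,j}\neq0$.
\end{proof}

It remains to decide when the second inequality in (\ref{chain}) is an
equality. This depends on the idempotents of $L\otimes\tK$. Their relation to
tame ramification is known when $v$ extends uniquely to $L$, see
[T--W, Section~3] and [R--T--W].

\begin{lemma}\label{dual}
Every finite subextension of $K^r|K$ lies in a finite separable extension
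$L|K$ which contains finitely many non-zero elements $b_k,h_k$ such that
$v(b_kh_k)\geq0$ and, for all embeddings $\sigma,\tau$ of $L$,
\[
\sum_k\tau(h_k)\,\sigma(b_k)=
\begin{cases}1&\mbox{if }\sigma=\tau,\\0&\mbox{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Consider extensions $F(b)|F$ where $b\neq0$ is a root of a polynomial $f$ of
one of the following kinds:
\begin{enumerate}
\item[(i)] $f\in\cO_F[X]$ is monic and $vf'(b)=0$;
\item[(ii)] $f=X^e-c$, with $c\in F$ and $e$ not divisible by the residue
characteristic.
\end{enumerate}
Over the absolute inertia field, $K^r$ is generated by radicals as in (ii).
Each finite extension of $K^h$ within the inertia field is of kind (i). By
Lemma~\ref{unit}, so is each finite extension of $K$ within $K^h$. As only
finitely many coefficients are involved, the given extension lies in a finite
tower $L|K$ of extensions of these two kinds.

We use induction along the tower, starting with $b_1=h_1=1$. Suppose that
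$b_k,h_k$ have been found for $F|K$, and write
\[
g(X)=\frac{f(X)}{(X-b)f'(b)}=\sum_lg_lX^l .
\]
In case (i), $b$ and all $g_l$ have non-negative value. In case (ii),
$g_lb^l=1/e$ for $0\leq l<e$. So $v(g_lb^l)\geq0$ in both cases. For
embeddings $\sigma,\tau$ of $F(b)$,
\[
\sum_{k,l}\tau(h_kg_l)\,\sigma(b_kb^l)
=\Bigl(\sum_k\tau(h_k)\,\sigma(b_k)\Bigr)\cdot(\tau g)(\sigma b).
\]
If $\sigma$ and $\tau$ differ on $F$, the first factor is $0$. Otherwise it
is $1$, and $\sigma b$ is a root of $\tau f$. Then the second factor is $1$
if $\sigma b=\tau b$, and $0$ if not. So the pairs $b_kb^l$, $h_kg_l$ with
$g_l\neq0$ serve for $F(b)|K$.
\end{proof}

\begin{lemma}\label{HB}
For $t_1,\ldots,t_r\in\tK^\times$ there is a $K$-linear map
$\lambda:\tK\to K$ with $\lambda(1)=1$ and $v\lambda(t_k)\geq vt_k$ for all
$k$.
\end{lemma}
\begin{proof}
If $\sum c_kt_k=0$ is a non-trivial relation over $K$ and $c_lt_l$ is a term
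of least value, then the condition for $t_l$ follows from the others. So we
may assume that the $t_k$ are linearly independent. If $1$ is not in their
span, let $\lambda$ vanish on them. If $1=\sum c_kt_k$, then
$v(c_lt_l)\leq0$ for some $l$, and we set $\lambda(t_l)=1/c_l$ and
$\lambda(t_k)=0$ for $k\neq l$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T2}}:
Consider the following property of $L$:
\begin{itemize}
\item[$(*)$] whenever $y\in L\otimes\tK$ and $\gamma\in u(y)$, then $y$ is a
sum of tensors $h\otimes t$ with $vh+vt\geq\gamma$.
\end{itemize}

Assume that $L\subseteq K^r$. By Lemma~\ref{helly} and (\ref{chain}), we have
to show that $\dist_u(z\otimes1,V\otimes\tK)\leq\dist(z,V)$. Enlarging $L$
can only enlarge the groups $\Delta_\sigma$, and hence the norm $u$. So we
may replace $L$ by a field as in Lemma~\ref{dual}. For $y\in L\otimes\tK$ and
arbitrary $s_\sigma\in L^\times$ we then have
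\[
y=\sum_{\sigma,k}s_\sigma h_k\otimes y_\sigma\,\sigma(b_k/s_\sigma),
\]
since both sides have the same components. The values of the two factors of a
summand add up to at least
\[
vy_\sigma+(v\sigma b_k-vb_k)+(vs_\sigma-v\sigma s_\sigma).
\]
The second term lies in $\Delta_\sigma$, and the third ranges over a cofinal
subgroup of $\Delta_\sigma$. If $\gamma\in u(y)$, we can therefore choose
$s_\sigma$ so that this sum is at least $\gamma$ for all $k$. This proves
$(*)$.

Now take $\gamma\in\dist_u(z\otimes1,V\otimes\tK)$. Applying $(*)$ in each
coordinate, we obtain
\[
z\otimes1-\sum_ia_i\otimes x_i=\sum_kr_k\otimes t_k
\]
with $x_i\in\tK$, $r_k\in L^m$, $t_k\in\tK^\times$ and
$vr_k+vt_k\geq\gamma$. We apply $\id\otimes\lambda$, with $\lambda$ from
Lemma~\ref{HB}, and find that
$z-\sum\lambda(x_i)a_i=\sum\lambda(t_k)r_k$ has value at least $\gamma$.
Hence $\gamma\in\dist(z,V)$.

\smallskip
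Conversely, assume that (\ref{det}) holds for $m=1$. Take a basis
$b_1,b_2,\ldots$ of $L|K$, and let $V_i$ be the span of its first $i$
elements. We prove $(*)$ for $y\in V_i\otimes\tK$ by induction on $i$. Let
$y\in b_i\otimes t+V_{i-1}\otimes\tK$ with $t\neq0$, and $\gamma\in u(y)$. By
Lemma~\ref{helly},
\[
\gamma-vt\in\dist_u(b_i\otimes1,V_{i-1}\otimes\tK)=\dist(b_i,V_{i-1}).
\]
So there is $h\in b_i+V_{i-1}$ with $vh+vt\geq\gamma$, and the induction
hypothesis applies to $y-h\otimes t$.

We apply $(*)$ to the element $e$ with $e_{\id}=1$ and $e_\sigma=0$ for
$\sigma\neq\id$. This gives $e=\sum h_k\otimes t_k$ with $h_k\neq0$ and
$vh_k+vt_k\geq0$. If $\sigma$ is the restriction to $L$ of an element of the
absolute ramification group, then $v(\sigma h_k-h_k)>vh_k$ for all $k$. Hence
$v(e_\sigma-1)>0$, which forces $\sigma=\id$. Thus $L\subseteq K^r$. \qed

\section{Characterizing the henselization}
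Let $u$ be a norm on an $F$-vector space $E$ with basis $b_1,\ldots,b_n$. Its
{\bf distance list} consists of the cuts
\[
\dist_u(b_i,\,Fb_1+\cdots+Fb_{i-1}),\qquad 1\leq i\leq n.
\]
We identify two lists if they differ only by the order of their entries and
by translations of single entries by elements of $\Gamma$. The next lemma is
an analogue of the Jordan--H\"older theorem for pure composition series over
valuation domains, see [F--S, Chapter~XV].

\begin{lemma}\label{JH}
The distance list does not depend on the basis.
\end{lemma}
\begin{proof}
A change of basis which preserves the subspaces $Fb_1+\cdots+Fb_i$ only
translates the entries. These changes and the exchanges of two neighbours
generate all changes of basis. An exchange affects only two entries, which
are computed in a two-dimensional subquotient. So it suffices to compare the
bases $x,y$ and $y,x$ of a plane.

If $u(cx+c'y)=\min\{u(cx),u(c'y)\}$ for all $c,c'\in F$, then both lists
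consist of $u(x)$ and $u(y)$. Otherwise, after rescaling, we have
$u(x)=u(y)<u(x+y)$. For $vc>0$, the equation $x+cy=(x+y)+(c-1)y$ gives
$u(x+cy)=u(x)$, and likewise $u(cx+y)=u(x)$. For $vc<0$ it follows that
$u(x+cy)$ and $u(cx+y)$ both equal $vc+u(x)\leq u(x)$. Consequently,
\[
\dist_u(x,Fy)=\bigcup_{vc=0}u(x+cy)=\bigcup_{vc=0}u(c^{-1}x+y)
=\dist_u(y,Fx),
\]
and again the two lists agree.
\end{proof}

For a finite extension $L|F$, let $\cD(L|F)$ be the distance list of the norm
$x\mapsto\{vx\}^+$ on $L$. Up to translation, it contains $\dist(z,V)$ for
every $F$-subspace $V$ of $L$ and every $z\in L\setminus V$.

\begin{theorem}\label{list}
Let $L|K$ be any finite extension. Choose embeddings
$\sigma_1=\id,\sigma_2,\ldots,\sigma_g$ such that the $v\circ\sigma_j$ are
the distinct extensions of $v$ from $K$ to $L$, and set
$L_j=(\sigma_jL).K^h$. Then $\cD(L|K)$ consists of the cuts
$C+\Delta_{\sigma_j}$, where $1\leq j\leq g$ and $C$ runs through
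$\cD(L_j|K^h)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{desc}, $\cD(L|K)$ is the distance list of the norm (\ref{u}) on
the $K^h$-vector space $L\otimes K^h$. The $\sigma_j$ represent the orbits of
$\Aut(\tK|K^h)$ on the embeddings of $L$, and $y\mapsto(y_{\sigma_j})_j$ is
an isomorphism from $L\otimes K^h$ onto $\prod_jL_j$ (cf.\ [End, \S17]). For
$y\in L\otimes K^h$, both $vy_\sigma$ and $\Delta_\sigma$ are constant on
these orbits, so
\[
u(y)=\min_j\,(vy_{\sigma_j}+\Delta_{\sigma_j})^+ .
\]
By Lemma~\ref{JH}, we may compute the list from a basis made up of bases of
the factors $L_j$. This gives the assertion.
\end{proof}

For instance, if $K$ is a defectless field, then each $L_j|K^h$ has a
valuation basis. So $\cD(L|K)$ consists of the cuts $\Delta_{\sigma_j}^+$,
each taken $[L_j:K^h]$ times.

\medskip
\noindent{\bf Proof of Theorem~\ref{T3}}:
Assume that $L\subseteq K^h$. Then b) holds by (\ref{sep}). For $V$ and $z$
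as in a), Theorem~\ref{T2} shows that $\dist(z,V)=(\alpha+\Delta)^+$ for some
$\alpha$ and some convex subgroup $\Delta$. Fix $y_0\neq0$ in $V$. Since
$K^h|K$ is immediate, for each $y\in V$ there is $c\in K$ with
$v(z-y-cy_0)>v(z-y)$. So $v(z-V)$ has no maximum, and $\Delta\neq\{0\}$.

Now assume a) and b), and suppose that there is $z\in L\setminus K^h$. By a),
exactly one entry of $\cD(K(z)|K)$ has a largest element, and all others have
the form $(\alpha+\Delta)^+$ with $\Delta\neq\{0\}$. By Theorem~\ref{list},
this list contains the list $\cD(K^h(z)|K^h)$. Computed from a basis starting
with $1,z$, the latter starts with $\{0\}^+$ and $\dist(z,K^h)$. Hence $z$ is
weakly distinguished over $K^h$, say with group $\Delta$. Set $w=v_\Delta$.
Part 1) of Lemma~\ref{res}, applied over $K^h$, yields an element
$\zeta\in K^h(z)w\setminus K^hw$ in the closure of $K^hw$. As $K^h(z)$ is the
henselization of $K(z)$, it follows from (\ref{sep}) and b) that $\zeta$ is
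separable over $Kw$, and hence over $K^hw$. By part 2) of that lemma, $K^h$
is smaller than its own henselization. This is absurd. \qed

\medskip
The following examples show that the conditions in Theorem~\ref{T3} cannot be
simplified.

\begin{examp}\label{ex1}
We construct a perfect field $K$ and an extension $L\not\subseteq K^h$ of
degree $4$ such that all elements of $L\setminus K$ are weakly distinguished
over $K$.

Let $k$ be the perfect hull of $\mathbb{F}_2(s)$ with the $s$-adic valuation.
The root $\zeta=\sum_{i\geq0}s^{2^i}$ of $X^2+X+s$ lies in the completion of
$k$, but not in $k$. Set $k'=k(\zeta)$. We work in the power series field
over $k'$ with exponents in $\mathbb{Z}[1/2]$. Let $v$ be the composition of
its $t$-adic valuation $w=v_\Delta$ with the valuation of $k'$. Set
\[
K=\bigcup_nk((t^{1/2^n})),\qquad
\vartheta=\sum_{i\geq1}(\zeta/t)^{1/2^i},\qquad L=K(\zeta,\vartheta).
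\]
Then $\vartheta^2+\vartheta=\zeta/t$.

We claim that each $y\in L\setminus K$ has a term with coefficient outside
$k$ which is preceded by only finitely many terms. This is clear for
$y\in K(\zeta)$. Otherwise $y=c\vartheta+c'$ with $c,c'\in k'((t^{1/2^n}))$
for some $n$, and $c\neq0$. Let $c_0t^e$ be the leading term of $c$. For
$i>n$, only finitely many exponents of $y$ lie below $e-2^{-i}$, and the
coefficient at this exponent is $c_0\zeta^{1/2^i}$. The quotient of two
consecutive such coefficients is $\zeta^{1/2^{i+1}}\notin k$. This proves the
claim. Subtracting the terms before the first coefficient outside $k$ and
dividing by a power of $t$, we obtain an element with $w$-residue in
$k'\setminus k$. By Lemma~\ref{res}, $y$ is weakly distinguished over $K$.

On the other hand,
$\dist(\vartheta,K+K\zeta)=\{\gamma\in\Gamma\mid\gamma<\Delta\}$. The image
of this cut in $\Gamma/\Delta=\mathbb{Q}$ is bounded above and has no
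maximum. So $\vartheta$ is not weakly distinguished over $K+K\zeta$, and
$L\not\subseteq K^h$ by Theorem~\ref{T3}.
\end{examp}

\begin{examp}
For subspaces of infinite dimension, a) can fail in $K^h$. Keep $K$ as above.
The field $k^h\subseteq K^h$ contains roots of $1+s$ of every odd order, so
we can choose $k$-linearly independent elements $1,u_1,u_2,\ldots$ in it. Let
$V$ be spanned over $K$ by the elements $y_i=1-u_it^{1-2^{-i}}$. The
$w$-value of $1-\sum c_iy_i$ is the minimum of $w(1-\sum c_i)$ and all
$wc_i+1-2^{-i}$. These values are less than $1$ and have supremum $1$. So $1$
is not weakly distinguished over $V$.
\end{examp}

\begin{examp}
Condition b) is needed, as F.~K.~Schmidt's classical example shows. Take
$x\in\mathbb{F}_p((t))$ transcendental over $\mathbb{F}_p(t)$,
$K=\mathbb{F}_p(t,x^p)$ and $L=K(x)$. Every non-zero $K$-subspace is dense in
$L$, so a) holds. But $L|K$ is purely inseparable.
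\end{examp}

\section{Proof of Theorems~\ref{T4} and~\ref{T5}}
We first construct a field for which all convex subgroups occur.

\begin{lemma}\label{all}
Every valued field $K_0$ has an extension $K_1$ such that $vK_1=vK_0$ and
$\cS(K_1)$ contains all non-trivial convex subgroups.
\end{lemma}
\begin{proof}
For each positive $\delta\in vK_0$ choose $t_\delta\in K_0$ of value
$\delta$. For each convex subgroup $\Delta\neq\{0\}$ take indeterminates
$y_\Delta$, $y'_\Delta$ and $x_{\Delta,\delta}$, where
$0<\delta\in\Delta\cap vK_0$. Let $N$ be the rational function field over
$K_0$ in all of them, with the Gauss extension of $v$. Let $K_1$ be generated
over $K_0$ by all elements
\[
y_\Delta+y'_\Delta,\qquad y_\Delta y'_\Delta,\qquad
c_{\Delta,\delta}=y_\Delta+t_\delta x_{\Delta,\delta}.
\]
Then $N|K_1$ is separable-algebraic and $vK_1=vK_0$. Since
\[
v(y_\Delta-c_{\Delta,\delta})=\delta>0=v(y'_\Delta-c_{\Delta,\delta}),
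\]
no valuation preserving $K_1$-automorphism sends $y_\Delta$ to $y'_\Delta$.
So $y_\Delta\in K_1^h$, and $\dist(y_\Delta,K_1)\geq\Delta^+$.

Consider the involution of $N|K_0$ which exchanges $y_\Delta$ and
$y'_\Delta$, sends each $x_{\Delta,\delta}$ to
$x_{\Delta,\delta}+(y_\Delta-y'_\Delta)/t_\delta$, and fixes the other
indeterminates. It is the identity on $K_1$. It is a linear substitution with
$v_\Delta$-integral coefficients, so it preserves the Gauss valuation
$v_\Delta$. Hence for all $c\in K_1$,
\[
v_\Delta(y_\Delta-c)=v_\Delta(y'_\Delta-c)
\leq v_\Delta(y_\Delta-y'_\Delta)=0 .
\]
Thus $y_\Delta\notin K_1$ and $\dist(y_\Delta,K_1)=\Delta^+$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T4}}:
1) With the notation of Lemma~\ref{res}, the field $C$ embeds over $Kw$ in
the completion of $Kw$, and every algebraic subextension of this completion
embeds in $C$. So the assertion follows from that lemma and (\ref{sep}).

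2) Take $K_1$ as in Lemma~\ref{all}. By Zorn's Lemma, there is a field $K$
between $K_1$ and $K_1^h$ which is maximal with the property that no element
of $K\setminus K_1$ has its group over $K_1$ in $S$. Then $K^h=K_1^h$ and
$vK=vK_0$. As in the proof of [Ku, Lemma~3.6], if $z\in K^h\setminus K$ and
$\dist(z,K)\neq\dist(z,K_1)$, then $v(z-x)>v(z-K_1)$ for some
$x\in K\setminus K_1$, whence $\dist(z,K_1)=\dist(x,K_1)$. Therefore, an
element of $K^h\setminus K_1$ whose group over $K_1$ lies in $S$ is not in
$K$ and has the same group over $K$. In particular, $S\subseteq\cS(K)$.

Suppose that $\Delta\in\cS(K)\setminus S$. By (\ref{sep}) and
Lemma~\ref{res}, there is $a\in K^h\setminus K$ such that all elements of
$K(a)\setminus K$ have group $\Delta$ over $K$. By what we have just shown,
none of them has its group over $K_1$ in $S$. This contradicts the maximality
of $K$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{T5}}:
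Let $\Delta$ be the group of $a$ over $K$, and $w=v_\Delta$. By
Lemma~\ref{res}, after an affine substitution over $K$ we may assume that
$\dist(a,K)=\Delta^+$, that $wa=0$, and that $\zeta=aw$ lies in the closure
of $Kw$ but not in $Kw$. Then $B$ is the set of all elements with $w$-residue
$\zeta$. By (\ref{sep}), $\zeta$ is separable over $Kw$. Every element of $B$
has degree at least $[Kw(\zeta):Kw]$ over $K$, and Lemma~\ref{res} provides
one of exactly this degree in $K^h$. Hence $d=[Kw(\zeta):Kw]\geq2$, and
equality holds for that element.

Take any $z\in B$, with minimal polynomial $f$ over $K$. The set $B$ is
stable under $\Aut(\tK|K^h)$, so it contains at least $[K^h(z):K^h]$ roots of
$f$, counted with multiplicity. Each of the $d$ conjugates of $\zeta$ over
$Kw$ is its image under the map induced by some $\rho\in\Aut(\tK|K)$ with
$w\circ\rho=w$. The corresponding $d$ sets $\rho B$ are pairwise disjoint,
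and each contains as many roots of $f$ as $B$ does. Hence
$\deg f\geq d\cdot[K^h(z):K^h]$. \qed

\end{document}
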